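\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Cp}{\mathbb{C}_p}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\OK}{\O_K}
\newcommand{\Ot}{\O[\![t]\!]}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Gmhat}{\wh{\mathbb{G}}_m}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
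\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\pr}{\operatorname{pr}}
\def\sn{\smallskip\noindent}

\title{The image of the cycle map for products of elliptic curves
and Hodge--Tate periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the image, under the cycle map modulo $p^n$, of the Albanese
kernel of a product of two elliptic curves over a $p$-adic field.
No torsion point is required to be rational, and for $p\ge5$ the reduction
is arbitrary. For two supersingular curves the answer is a closed formula in
the Hasse invariants and the Hodge--Tate periods.
\end{abstract}

\section{Introduction}
Let $K$ be a finite extension of $\Qp$, let $E$ and $E'$ be elliptic curves
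over $K$, and put $X=E\times E'$. On the Albanese kernel
$T(X)\subset\CH_0(X)$, the cycle map takes the form
$$
 \rho:T(X)/p^n\longrightarrow H^2(K,E[p^n]\otimes E'[p^n])
 \subset H^4(X,\Z/p^n(2)).
$$
Hiranouchi and Hirayama (\cite{HH13}, Thm.\ 3.4) computed its image for curves
with good or split multiplicative reduction and rational $p^n$-torsion,
not both supersingular. The image is $\Z/p^n$ if the two reduction types
agree and $(\Z/p^n)^2$ if they differ. In this note we settle the case of two
supersingular curves. We also remove the hypothesis on the torsion points and,
for $p\ge 5$, the hypothesis on the reduction.

Put $P:=T_pE\otimes T_pE'$. By local duality and the choice of a generator
of $\Zp(1)$, there is a surjection
$$
 \pr_n:P\longrightarrow (P(-1)/p^n)_{G_K}=H^2(K,E[p^n]\otimes E'[p^n]).
$$
It is reduction modulo $p^n$ when the $p^n$-torsion of both curves is rational.

Two supersingular curves have the following invariants. Normalize the
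valuation by $v(p)=1$. Let $h(E)$ be the minimum of $p/(p+1)$ and the
valuation of the Hasse invariant of $E$. Let $d=d(E)$ be the value at $h(E)$
of the function which equals $j$ at $p^{1-j}/(p+1)$ for $j=0,1,2,\ldots$ and is
affine between these points. Put $d':=d(E')$ and
\begin{equation}\label{eq:r}
 r:=\frac{d+d'-1}{2}+\frac{p-1}{2(p+1)}\,\Bigl|\,\|d\|+\|d'\|-1\,\Bigr|,
\end{equation}
where $\|x\|$ is the distance from $x$ to $2\Z$.
The Hodge--Tate filtrations of $E$ and $E'$ define a line
$\Lie E\otimes\Lie E'\otimes\Cp$ in $P\otimes\Cp$. One can choose a basis
$x_1,\ldots,x_4$ of $P$ and a generator $\sum z_ix_i$ of this line such that
$0=v(z_1)\le\cdots\le v(z_4)\le\infty$ and the $z_i$ are {\it orthogonal},
that is, $v(\sum u_iz_i)=\min v(u_iz_i)$ for all $u_i\in\Qp$. Put
\begin{equation}\label{eq:ab}
 a:=\lfloor v(z_3)-r\rfloor,\qquad b:=\lfloor v(z_4)-r\rfloor .
\end{equation}

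\begin{theorem*}[Thm.\ \ref{thm:ell}, Prop.\ \ref{prop:ab}]
Let $E$ and $E'$ be elliptic curves over $K$. If $p\le3$, assume that they
acquire good or split multiplicative reduction over an extension of degree
prime to $p$.

\sn
$\mathrm{(i)}$ We have $\rho(T(X)/p^n)=\pr_n(L)$ for all $n$, where $L$ is an
explicit submodule of $P$ which depends only on the curves over $\Kbar$.

\sn
$\mathrm{(ii)}$ If both curves are potentially supersingular, then
$$
 L=\Zp x_1\oplus\Zp x_2\oplus p^a\Zp x_3\oplus p^b\Zp x_4 .
$$
If moreover $E[p^n]$ and $E'[p^n]$ are $K$-rational, this gives
$$
 \rho(T(X)/p^n)\simeq(\Z/p^n)^2\oplus\Z/p^{\max(n-a,0)}\oplus\Z/p^{\max(n-b,0)}.
$$

\sn
$\mathrm{(iii)}$ In $\mathrm{(ii)}$, if neither $d+d'$ nor $d-d'$ is an integer,
then $a$ and $b$ are the integers nearest to $|d-d'|/2$ and $(d+d')/2$.
Every pair $0\le a\le b\le\infty$ occurs for some $K$, $E$ and $E'$.
\end{theorem*}

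The assumption for $p\le3$ cannot be dropped from (i) (Prop.\ \ref{prop:wild}),
and we do not compute the image when it fails. If $d+d'$ or $d-d'$ is an
integer, $h(E)$ and $h(E')$ need not determine the image; an example is given
at the end of Section 3. Assertion (i) holds for any two abelian varieties
with split semistable reduction (Thm.\ \ref{thm:semi}). In that generality $L$
is expressed by Cartier modules, and not by a closed formula.

The closest earlier result is Gazaki's duality theorem (\cite{Gaz18},
Thm.\ 1.1, extended to semistable reduction in \cite{Gaz19}). For $p\ge5$ and
good reduction, it says that the annihilator of the image consists of the
homomorphisms $E[p^n]\to E'[p^n]$ which extend to the finite flat group schemes
over $\OK$. Our main task is to decide which homomorphisms extend. For $n=1$ the
same question arises in the work of Ambrosi, Newton and Pagano \cite{ANP25} on
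Brauer classes, where curves with complex multiplication are studied.
Hiranouchi (\cite{Hir26}, Props.\ 4.1 and 4.2) treated $E=E'$ with $p$ odd,
$E[p^2]$ rational and $1/(p+1)<h(E)<1/2$. He showed that the image modulo $p$ has order at most $p^2$
and that the order of the image modulo $p^2$ exceeds the square of this order.
He deduced that $\rho$ is not injective. In his range our formula gives
$(a,b)=(1,\infty)$, so the two orders are $p^2$ and $p^5$.
Values for two supersingular curves are also stated in Proposition 3.6 and the
closing example of the arXiv version of \cite{HH13}. They disagree with (ii).
In particular the image always contains $(\Z/p^n)^2$ when the $p^n$-torsion is
rational, as the Appendix confirms by a separate argument.

In Section 2 we define $L$ by Cartier modules and compute it for supersingular
curves. The main step is to find all characters of a formal group whose
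logarithm is a termwise product of those of $E$ and $E'$
(Prop.\ \ref{prop:char}). In Section 3 we relate $L$ to the cycle map.
The Appendix gives sharp bounds for the image in higher dimension.

We write $\OK$ for the valuation ring of $K$ and $G_K$ for its absolute Galois
group. We fix a spherical completion $C$ of $\Cp$, with valuation ring $\O$ and
maximal ideal $\m$. A compatible system of primitive roots $\zeta_{p^n}$ identifies
$\Zp(1)$ with $\Zp$ as a group. For a finite free $\Zp$-module $T$ we put
$T^*:=\Hom(T,\Zp)$. By convention $p^\infty=0$ and $\lfloor\infty\rfloor=\infty$.
For any linear map $T\to C$, some basis of $T$ has orthogonal images: split off
the kernel, and use the fact that two norms on a finite-dimensional
$\Qp$-vector space have a common orthogonal basis (\cite{Wei67}, Chap.\ II, Sect.\ 1).

\section{Formal Groups}
We regard the ring $W:=W(\O)$ of $p$-typical Witt vectors as a subring of
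$C^{\N}$ by the ghost components. For $x=(x_0,x_1,\ldots)$ and $u\in\O$ put
$$
 Fx:=(x_1,x_2,\ldots),\quad Vx:=(0,px_0,px_1,\ldots),\quad [u]:=(u,u^p,u^{p^2},\ldots).
$$
Then $Vx\cdot y=V(x\cdot Fy)$. Write $\ell_x(t):=\sum_{i\ge0}x_it^{p^i}/p^i$.
By the Artin--Hasse exponential,
\begin{equation}\label{eq:AH}
 x\in W\iff \exp\ell_x(t)\in\Ot .
\end{equation}

Let $A$ be an abelian variety over $K$ with good reduction, $\cA$ its N\'eron
model, $\wh A$ its formal group, and $T^\circ A\subset T_pA$ the Tate module
of $\wh A$. We recall the following from \cite{Tat67}, Sect.\ 4. Cartier duality
gives a homomorphism
$$
 \iota:\wh A\longrightarrow\Gmhat\otimes T^\circ A
$$
over $\O$, which is bijective on torsion points. Its derivative identifies
$\Lie A\otimes C$ with a subspace $U_A$ of $T^\circ A\otimes C$, the Hodge--Tate
subspace. The Weil pairing identifies $T_pA^\vee$ with $(T_pA)^*$ and
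$U_{A^\vee}$ with the annihilator of $U_A$. Define
$$
 M(A):=\{x\in T_pA\otimes W\mid x_i\in U_A\text{ for all }i\ge0\}.
$$
This $W$-module is functorial in $A$, stable under $F$ and $V$, and
$V$-adically complete. The next lemma says that it is the Cartier module of $\wh A$
over $\O$. It is a form of the description of the generic fibre of $\wh A$
by the logarithm, due to Tate and Fargues (see \cite{SW13}).

\begin{lemma}\label{lem:cartier}
A sequence $x\in U_A^{\N}$ lies in $M(A)$ if and only if the formal curve
$\exp_A\ell_x(t)$ in $\wh A$ has coefficients in $\O$. The map $x\mapsto x_0$
induces an isomorphism $M(A)/VM(A)\simeq\Lie\cA\otimes\O$.
\end{lemma}
\begin{proof}
Put $c(t):=\exp_A\ell_x(t)$ and $\gamma:=\iota\circ c$. By (\ref{eq:AH}),
$x\in M(A)$ if and only if $\gamma$ is integral. This is the case if $c$ is
integral.

Conversely, assume that $\gamma$ is integral. Fix $u\in\m$, and let
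$S$ be the $p$-adic completion of $\O[t]$. Then $\ell_x(ut)$ has coordinates in $S[1/p]$, so
$c_1:=\exp_A(p^j\ell_x(ut))$ is a point of $\wh A(S)$ for large $j$. The fibre $Y$
of $[p^j]$ over $c_1$ is a finite $S$-scheme and a torsor under $\wh A[p^j]$.
After inverting $p$, the map $\iota$ is an isomorphism on $p^j$-torsion. Hence
it identifies $Y[1/p]$ with the fibre of $[p^j]$ over $\iota(c_1)=[p^j]\gamma(ut)$.
The latter has the section $\gamma(ut)$. Since $S$ is integrally closed in
$S[1/p]$, we obtain $c_2\in Y(S)\subset\wh A(S)$ with $\iota(c_2)=\gamma(ut)$.
The torsion point $c_2(0)$ is killed by $\iota$, so it is zero. Comparing
logarithms gives $c_2=c(ut)$. Thus $c(ut)$ is integral for all $u\in\m$,
and so is $c$.

If $x\in M(A)$ and $x_0=0$, then $x\in VM(A)$ by the definition of $M(A)$.
By Cartier's $p$-typification (\cite{Haz78}, Sect.\ 16), each element of
$\Lie\cA\otimes\O$ is tangent to an integral curve whose logarithm has the form
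$\ell_x$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:dual}
An element $x\in T_pA\otimes W$ belongs to $M(A)+p^n(T_pA\otimes W)$ if and only
if $\langle x,M(A^\vee)\rangle\subset p^nW$.
\end{lemma}
\begin{proof}
The condition is necessary, since $\langle M(A),M(A^\vee)\rangle=0$.
For the converse, let $\Ainf=W(\O^\flat)$ be Fontaine's ring, with Frobenius $\varphi$ and
$\theta:\Ainf\to\O$. Put $\mu:=[(1,\zeta_p,\ldots)]-1$ and $\xi:=\mu/\varphi^{-1}(\mu)$.
Then $\mu$ is a uniformizer of $\BdR^+$, and $\theta(\varphi^j\xi)=p$ for $j\ge1$.
We use two known results.

\sn
(a) Since $C$ is spherically complete, $y\mapsto(\theta\varphi^i(y))_{i\ge0}$
induces an isomorphism $\Ainf/\mu\simeq W$ (\cite{BMS18}, Lem.\ 3.23).

\sn
(b) Consider finite free $\Ainf$-modules $\bM$ with an isomorphism
$\varphi^*\bM[1/\varphi\xi]\simeq\bM[1/\varphi\xi]$. By a theorem of Fargues, their
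category is equivalent to that of pairs $(T,\Xi)$, where $T$ is a finite free
$\Zp$-module and $\Xi$ is a $\BdR^+$-lattice in $T\otimes\BdR$. Here
$\bM[1/\mu]=T\otimes\Ainf[1/\mu]$, compatibly with Frobenius, and
$\Xi=\bM\otimes\BdR^+$ (\cite{BMS18}, Lem.\ 4.26 and Thm.\ 4.28;
\cite{SW20}, Thm.\ 14.1.1).

\smallskip
Take $T=T_pA$, let $\Xi\subset T\otimes\BdR^+$ be the inverse image of $U_A$, and let
$\bM$ correspond to $(T,\Xi)$. Full faithfulness gives $\bM\subset T\otimes\Ainf$.
For $y\in\bM$ we have
$\varphi^i(y)\in\bM[1/(\varphi\xi\cdots\varphi^i\xi)]\subset\Xi$.
Hence the image of $\bM$ in $T\otimes W$ lies in $M(A)$. The module
$\bM':=\mu\Hom(\bM,\Ainf)$ corresponds to $T^*$ and the inverse image of
$U_{A^\vee}$. In the same way $\bM'\subset T^*\otimes\Ainf$, and its image lies in $M(A^\vee)$.

Choose bases $m_j$ of $\bM$ and $m'_j$ of $\bM'$ with
$\langle m_i,m'_j\rangle=\mu\delta_{ij}$, and lift $x$ to $\tilde x\in T\otimes\Ainf$.
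By (a) and the hypothesis, $\langle\tilde x,m'_j\rangle=\mu f_j+p^ng_j$ with
$f_j,g_j\in\Ainf$. The element $y:=\tilde x-\sum f_jm_j$ satisfies
$\mu y=\sum\langle y,m'_j\rangle m_j=p^n\sum g_jm_j$. As $\mu$ is not a zero divisor on
$\Ainf/p^n$, we get $y\in p^n(T\otimes\Ainf)$.
\end{proof}

Let $B$ be a second abelian variety with good reduction, and put
$P:=T_pA\otimes T_pB$. The linear forms $\beta:P\to\Qp$ with
$\beta(M(A)\otimes M(B))\subset W$ make up a $\Zp$-module containing $P^*$.
By Pontryagin duality there is a unique submodule $L=L(A,B)$ of $P$ such that
\begin{equation}\label{eq:L}
 \beta(L)\subset\Zp\iff\beta(M(A)\otimes M(B))\subset W
\end{equation}
for all $\beta:P\to\Qp$. It does not change under finite extensions of $K$,
and it is contained in $T^\circ A\otimes T^\circ B$.

In the rest of this section we compute $L$ for two elliptic curves with good
supersingular reduction. We begin with one such curve $E$. By
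Lemma \ref{lem:cartier}, $\wh E$ has a coordinate $t$ over $\O$ in which its
logarithm is $\ell_g(t)$, with $g=(1,g_1,g_2,\ldots)\in C^{\N}$. Let $e\in U_E$ be the
tangent vector $\partial/\partial t$. We use $e$ to identify $U_E$ with $C$, so that
$g\in M(E)\subset C^{\N}$. Define
$$
 h_0:=h(E),\quad h_{i+1}:=\min(ph_i,1-h_i),\quad
 s_i:=\sum_{j<i}(1-h_j),\quad \nu_i:=s_i+\frac{h_i}{p-1}.
$$
All $h_i$ lie in $(0,p/(p+1)]$. Let $k$ be the least index with $h_k\ge1/(p+1)$.
Then $h_{i+1}=ph_i$ for $i<k$ and $h_{i+1}=1-h_i$ for $i\ge k$, and
\begin{equation}\label{eq:d}
 d=d(E)=k+\frac{p-(p+1)h_k}{p-1}.
\end{equation}
The difference $\nu_{i+1}-\nu_i$ is $1$ for $i<k$ and $(p-(p+1)h_i)/(p-1)$ for $i\ge k$.
Hence $(\nu_i-\nu_0)_{i\ge0}$ is the non-decreasing sequence
\begin{equation}\label{eq:nu}
 0,\ 1,\ \ldots,\ k,\ d,\ k+1,\ d+1,\ k+2,\ d+2,\ \ldots.
\end{equation}

\begin{lemma}\label{lem:newton}
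The Newton polygon of $\ell_g$ has slope $-w_i$ on $[p^i,p^{i+1}]$, where
$w_i:=(1-h_i)/(p^i(p-1))$. We have $v(g_i)\ge i-s_i$, with equality if $i=0$ or
$h_{i-1}\ne p/(p+1)$.
\end{lemma}
\begin{proof}
We use the theorem of Katz and Lubin on canonical subgroups (\cite{Kat73},
Thm.\ 3.10.7; \cite{Buz03}, Thm.\ 3.3). It says that the largest valuation of a
non-zero point of $\wh E[p]$ is $(1-h_0)/(p-1)$, and that $h(E/H)=h_1$ if $H$ is generated by a
point of this valuation. No non-zero torsion point has larger valuation,
since $v([p]x)\ge v(x)$. So if $x\notin H$ is a torsion point and $u\in H$, both
$v(x)$ and $v(x-u)$ are at most $v(u)$, and they are equal. The isogeny $\wh E\to\wh E/H$
is a unit times $\prod_{u\in H}(t-u)$, so it multiplies $v(x)$ by $p$.

Repeating the construction gives isogenies $E=E_0\to E_1\to\cdots$ of degree $p$
with $h(E_i)=h_i$. Every torsion point of $\wh E$ is eventually killed, since
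non-zero torsion points have valuation at most $1/(p-1)$. The $p^{i+1}-p^i$
points which are first killed in $E_{i+1}$ have valuation $w_i$. Moreover
$w_i\ge w_{i+1}$, with equality only if $h_i=p/(p+1)$. The zeros of $\ell_g$ in $\m$
are the torsion points, and they are simple. This gives the polygon. It passes
through $(p^i,-s_i)$, which is a vertex under the stated condition.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\Phi$ be a one-dimensional formal group over $\O$ with logarithm $\ell$,
and let $c\in C$ be such that $\chi:=\exp(c\ell)\in\Ot$. The character $\chi$ of
$\Phi(\m)$ is trivial on $\Ker(\ell:\Phi(\m)\to C)$ if and only if
$c\ell\in(\zeta_p-1)\Ot$.
\end{lemma}
\begin{proof}
We may assume $c\ne0$. Then $x\in\Ker\ell$ if and only if $\chi(x)\in\mu_{p^\infty}$.
The exponential is a bijection from $(\zeta_p-1)t\Ot$ to $1+(\zeta_p-1)t\Ot$, so the
second condition means $\chi\equiv1\bmod(\zeta_p-1)$. If it holds, then
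$v(\chi(x)-1)>1/(p-1)$ on $\m$, and $\chi(x)$ is never a non-trivial root of unity.
If it fails, the Newton polygon of $\chi-\zeta_p$ has a negative slope, and
$\chi(x)=\zeta_p$ for some $x\in\m$.
\end{proof}

The valuations of the periods $\tau(e)$, $\tau\in(T_pE)^*$, are known from the work
of Fargues \cite{Far07}. We derive them in the form we need.

\begin{lemma}\label{lem:period}
For $\lambda\in\Q$, the subgroup $\{\tau\mid v(\tau(e))\ge\lambda\}$ of $(T_pE)^*$ has index
$p^{\#\{i\,\mid\,\nu_i<\lambda\}}$. There is a basis $\tau_1,\tau_2$ of $(T_pE)^*$ such
that $\tau_1(e),\tau_2(e)$ are orthogonal, with valuations $\nu_0$ and $\nu_0+d$.
\end{lemma}
\begin{proof}
Let $u\in\m$ have valuation $w\in\Q_{>0}$. The torsion points of valuation $>w$
form a group $H_w$ of order $p^{\#\{i\,\mid\,w_i>w\}}$. Every character of $H_w$ is the
restriction of $\tau\circ\iota=\exp(\tau(e)\ell_g)$ for some $\tau$. Apply
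Lemma \ref{lem:small} to the formal group law $u^{-1}\wh E(ut_1,ut_2)$. By
Lemma \ref{lem:newton}, $\tau\circ\iota$ is trivial on $H_w$ if and only if
$$
 v(\tau(e))\ge\lambda(w):=\frac1{p-1}+\max_i(s_i-p^iw).
$$
The function $w\mapsto\lambda(w)$ is a decreasing bijection $\Q_{>0}\to\Q$, and
$\lambda(w_i)=1/(p-1)+s_i-p^iw_i=\nu_i$. This proves the first assertion.
If a basis has orthogonal periods of valuations $\lambda_1,\lambda_2$, the index jumps
at the members of the multiset $(\lambda_1+\N)\sqcup(\lambda_2+\N)$. Comparison with
(\ref{eq:nu}) gives the second assertion.
\end{proof}

Now let $E'$ be a second supersingular curve, with invariants $g',e',h'_i$ and so
on. Put
\begin{equation}\label{eq:sigma}
 \sigma_i:=\frac1{p-1}+s_i+s'_i-i=\nu_i+\nu'_i-i+\frac{1-h_i-h'_i}{p-1},
\end{equation}
so that $\sigma_{i+1}-\sigma_i=1-h_i-h'_i$. For $i<\max(k,k')$ this difference is positive,
and for $i\ge\max(k,k')$ we have $\sigma_{i+2}=\sigma_i$. Hence the least index $m$ with
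$h_m+h'_m\ge1$ is $\max(k,k')$ or $\max(k,k')+1$, and the maximum
$$
 R:=\max_i\sigma_i
$$
is first attained at $i=m$. We claim that, with $r$ as in (\ref{eq:r}),
\begin{equation}\label{eq:R}
 R=\nu_0+\nu'_0+r.
\end{equation}
Take an even $i\ge\max(k,k')$. By (\ref{eq:nu}), $\nu_i+\nu_{i+1}=2\nu_0+d+i$, and so
$\sigma_i+\sigma_{i+1}=2\nu_0+2\nu'_0+d+d'-1$. By (\ref{eq:d}), $h_i=(p-(p-1)\|d\|)/(p+1)$
for either parity of $k$, and so
$\sigma_{i+1}-\sigma_i=\frac{p-1}{p+1}(\|d\|+\|d'\|-1)$. Since
$R=\max(\sigma_i,\sigma_{i+1})$, the claim follows.

\begin{proposition}\label{prop:char}
Put $\Gamma:=\{\beta(e\otimes e')\mid\beta\in P^*\}$ and $I:=\{c\in C\mid v(c)\ge R\}$. Then
$$
 \{c\in C\mid cxx'\in W\text{ for all }x\in M(E),\ x'\in M(E')\}=\Gamma+I.
$$
\end{proposition}
\begin{proof}
Call the left side $\Lambda$. It contains $\Gamma$, because $\tau(e)M(E)\subset W$ and
$\tau'(e')M(E')\subset W$ for $\tau\in(T_pE)^*$ and $\tau'\in(T_pE')^*$.

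First we identify $\Lambda$ with the character group of a formal group, modelled on
the formal Brauer group of Artin and Mazur \cite{AM77}. Put $y:=gg'$, and let $Q\subset C^{\N}$ be the
group generated by all $V^j(xx')$ with $j\ge0$, $x\in M(E)$, $x'\in M(E')$. It is
stable under $F$, $V$ and multiplication by $W$. By Lemma \ref{lem:cartier} we can write
$x=[u]g+Vx^{(1)}$ and $x'=[u']g'+Vx'^{(1)}$ with $x^{(1)}\in M(E)$, $x'^{(1)}\in M(E')$.
The projection formula for $V$ gives $xx'\equiv[uu']y\bmod VQ$, and also $VW\cdot y\subset VQ$.
So each element of $Q$ is congruent to some $[u]y$ modulo $VQ$. By iteration it has
an expansion
\begin{equation}\label{eq:expand}
 \sum_{j\ge0}V^j([u_j]y),\qquad u_j\in\O .
\end{equation}
For the element $Fy$, this says that the numbers $l_i:=y_i/p^i$ satisfy
$pl_{i+1}=\sum_{j=0}^{i}l_{i-j}u_j^{p^{i-j}}$. This is the recursion for the
logarithm of Hazewinkel's universal $p$-typical formal group law (\cite{Haz78},
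Sect.\ 15.2). Hence $\ell_y$ is the logarithm of a formal group $\Phi$ over $\O$.
By (\ref{eq:expand}) and (\ref{eq:AH}),
$$
 \Lambda=\{c\mid cy\in W\}=\{c\mid\exp(c\ell_y)\in\Ot\}.
$$

Next we show that $I\subset\Lambda$ and $[\Lambda:I]\le p^m$. Lemma \ref{lem:newton} gives
$v(l_i)\ge1/(p-1)-\sigma_i$, and equality holds for $i=m$. Indeed, if $m\ge1$ and
$h_{m-1}=p/(p+1)$, then $h'_{m-1}<1/(p+1)$ by the minimality of $m$. This would give
$h_m+h'_m<1$, which is false. The same applies to $E'$. Thus the least
valuation of a coefficient of $\ell_y$ is $1/(p-1)-R$, and it is first attained
in degree $p^m$. Therefore the group $\Ker(\ell_y:\Phi(\m)\to C)$ has order at
most $p^m$, and $c\ell_y\in(\zeta_p-1)\Ot$ exactly when $c\in I$. In particular $I\subset\Lambda$.
By Lemma \ref{lem:small}, $\Lambda/I$ embeds in the character group of $\Ker\ell_y$.

It remains to show $[\Gamma+I:I]\ge p^m$. We may assume $m\ge1$ and $k\le k'$. Then
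$m-1\le k'$, so $\nu'_{m-1}=\nu'_0+m-1$. By (\ref{eq:sigma}),
$$
 \nu_{m-1}+\nu'_0=\nu_{m-1}+\nu'_{m-1}-(m-1)<\sigma_{m-1}<R .
$$
Choose $\tau'$ with $v(\tau'(e'))=\nu'_0$. By Lemma \ref{lem:period} with $\lambda=R-\nu'_0$,
the numbers $\tau(e)\tau'(e')$ represent at least $p^m$ classes modulo $I$.
\end{proof}

\begin{theorem}\label{thm:L}
Let $E$ and $E'$ have good supersingular reduction, and let $x_i$, $a$, $b$ be as in
$(\ref{eq:ab})$. Then
$$
 L(E,E')=\Zp x_1\oplus\Zp x_2\oplus p^a\Zp x_3\oplus p^b\Zp x_4 .
$$
Moreover $a\ge\lfloor(|d-d'|+1)/2\rfloor$ and $b\ge\lfloor(d+d'+1)/2\rfloor$.
Both are equalities if neither $d+d'$ nor $d-d'$ is an integer.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:period}, $e\otimes e'$ is $z:=\sum z_ix_i$ times a scalar of
valuation $\nu_0+\nu'_0$. By (\ref{eq:L}), (\ref{eq:R}) and Proposition \ref{prop:char}, the
forms $\beta:P\to\Qp$ with $\beta(L)\subset\Zp$ are the elements of
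$P^*+\{\beta\mid v(\beta(z))\ge r\}$. Since the $z_i$ are orthogonal,
$$
 L=\bigoplus_{i=1}^4p^{c_i}\Zp x_i,\qquad c_i:=\max(0,\lfloor v(z_i)-r\rfloor).
$$

We may assume $d\le d'$. Take bases $\tau_i,\tau'_j$ as in Lemma \ref{lem:period}. The
values of the $\tau_i\otimes\tau'_j$ at $z$ are, up to a common unit, $1,\omega,\omega',\omega\omega'$.
Here $v(\omega)=d$, $v(\omega')=d'$, and the pairs $(1,\omega)$ and $(1,\omega')$ are orthogonal.
We claim that
\begin{equation}\label{eq:minmax}
 v(z_2)\le d,\qquad v(z_3)\ge d',\qquad v(z_4)\ge d+d'.
\end{equation}
Let $x_i^*$ be the dual basis. Two direct summands of $P^*$ of ranks $2$ and $3$
contain a common primitive vector $\beta$. For the summands $(T_pE)^*\otimes\tau'_1$ and
$\langle x_2^*,x_3^*,x_4^*\rangle$ we get $v(z_2)\le v(\beta(z))\le d$. For $(T_pE)^*\otimes\tau'_2$ and
$\langle x_1^*,x_2^*,x_3^*\rangle$ we get $d'\le v(\beta(z))\le v(z_3)$. The primitive vector
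$\tau_2\otimes\tau'_2$ gives the last inequality.

Suppose that $d+d'$ and $d-d'$ are not integers. Then one of $d,d'$ is not an
integer; the following argument is symmetric, so let it be $d'$. Non-zero elements of
$\Qp+\Qp\omega$ and of $(\Qp+\Qp\omega)\omega'$ have different valuations. So
$1,\omega,\omega',\omega\omega'$ are orthogonal. The valuations of an orthogonal basis are
determined by the index jumps, as in Lemma \ref{lem:period}. Hence equality holds
throughout (\ref{eq:minmax}).

The theorem now follows from the identity
\begin{equation}\label{eq:floor}
 \lfloor\lambda-r\rfloor=\lfloor\lambda-(d+d'-1)/2\rfloor
 \qquad(\lambda=d,\ d',\ d+d'),
\end{equation}
which in particular gives $c_1=c_2=0$. To prove it, put $\eta:=|\,\|d\|+\|d'\|-1|$ and
$x:=2\lambda-d-d'+1$. Then $\lambda-r=(x-\frac{p-1}{p+1}\eta)/2$. As $x$ has the form $1\pm d\pm d'$,
the number $\|x\|$ is either $\eta$ or $1-|\,\|d\|-\|d'\|\,|$, and the latter is at least $\eta$.
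Thus $x-2\lfloor x/2\rfloor\ge\|x\|\ge\eta$, and $\lfloor\lambda-r\rfloor=\lfloor x/2\rfloor$.
\end{proof}

\section{Cycle map}
Put $q:=p^n$. For semi-abelian varieties $A$ and $B$ over $K$, let
$\Sigma_n(A,B)$ be the subgroup of $H^2(K,A[q]\otimes B[q])$ generated by the symbols
$$
 \Cor_{K'/K}(\delta x\cup\delta y),\qquad x\in A(K'),\ y\in B(K').
$$
Here $K'/K$ is any finite extension and $\delta$ is the Kummer map. The group
$T(E\times E')$ is the Somekawa $K$-group of $E$ and $E'$ (\cite{RS00}, Cor.\ 2.4.1), and
$\rho$ is its Galois symbol (\cite{Yam05}, Prop.\ 2.4; \cite{HH13}, Sect.\ 3). Thus
\begin{equation}\label{eq:symbol}
 \rho(T(X)/p^n)=\Sigma_n(E,E').
\end{equation}

Again put $P:=T_pA\otimes T_pB$. A form $\beta\in P^*$ reduces to a pairing
$\beta_n:A[q]\otimes B[q]\to\mu_q$. The group $H^2(K,A[q]\otimes B[q])$ is dual to the group of
$G_K$-equivariant $\beta_n$. For $x\in P$, the class $\pr_n(x)$ is the one whose pairing with
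each such $\beta_n$ is $\beta(x)\bmod q$. The maps $\pr_n$ are functorial and commute with
corestriction.

Suppose that $A$ and $B$ are abelian varieties with good reduction, and that $\beta_n$
is equivariant. Let $f:T_pA\to T_pB^\vee$ correspond to $\beta$, and let
$f_n:A[q]\to B^\vee[q]$ be its reduction. The abelian variety
$$
 D:=(A\times B^\vee)/\{(u,-f_n(u))\mid u\in A[q]\}
$$
has good reduction. It sits in an exact sequence
$0\to B^\vee\to D\stackrel{\pi}{\to}A\to0$, where $\pi(x,y)=qx$.
For $p\ge5$, the equivalence of (a) and (c) below is Gazaki's theorem \cite{Gaz18}.
We include a short proof, since we need it for all $p$.

\begin{proposition}\label{prop:ext}
The following conditions are equivalent.

\sn
$\mathrm{(a)}$ $\beta_n$ annihilates $\Sigma_n(A,B)$.

\sn
$\mathrm{(b)}$ The map $\pi:\cD\to\cA$ of N\'eron models is smooth.

\sn
$\mathrm{(c)}$ $f_n$ extends to a homomorphism $\cA[q]\to\cB^\vee[q]$ over $\OK$.
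\end{proposition}
\begin{proof}
Assume (a). The connecting map $A(K')\to H^1(K',B^\vee)$ sends $x$ to the image of
$f_n(\delta x)$. This class is orthogonal to $B(K')$, so it vanishes by Tate's duality
for abelian varieties. Hence $D(K')\to A(K')$ is surjective for all $K'$. Let $\kappa$
be the residue field of $K$, and take $K'/K$ ramified quadratic. Then
$\O_{K'}\otimes_{\OK}\kappa=\kappa[\epsilon]$ with $\epsilon^2=0$. Since $\cA$ is smooth and $\cD$ is proper,
$\cD(\kappa[\epsilon])\to\cA(\kappa[\epsilon])$ is surjective. So $\pi$ is surjective on the Lie algebras
of the special fibres, which gives (b).

Assume (b). The kernel of $\pi$ is smooth and proper, so it is $\cB^\vee$. The map
$\cA\to\cD$, $x\mapsto(x,0)$, sends $\cA[q]$ into this kernel and extends $f_n$.

Assume (c). The Kummer classes $\delta x$ and $\delta y$ come from the flat cohomology of
$\O_{K'}$. Hence $\beta_n(\delta x\cup\delta y)$ comes from $H^2_{\mathrm{fl}}(\O_{K'},\mu_q)=0$, which gives (a).
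\end{proof}

\begin{theorem}\label{thm:good}
Let $A$ and $B$ have good reduction. The conditions of
Proposition $\ref{prop:ext}$ hold if and only if $\beta(L(A,B))\subset q\Zp$. Consequently
$\Sigma_n(A,B)=\pr_n(L(A,B))$. If $A$ has ordinary reduction, then
$L(A,B)=T^\circ A\otimes T^\circ B$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:cartier} and $V$-adic completeness, (b) holds if and only if
$M(D)\to M(A)$ is surjective. The lattice $T_pD$ is generated by $T_pA\oplus T_pB^\vee$ and
the elements $(x,-fx)/q$ with $x\in T_pA$. So $(x,y)\mapsto(qx,fx+y)$ is an isomorphism
$T_pD\simeq T_pA\oplus T_pB^\vee$. It turns $\pi$ into the first projection, and it maps
$U_D=U_A\oplus U_{B^\vee}$ onto $\{(x,y)\mid x\in U_A,\ fx-qy\in U_{B^\vee}\}$. Therefore
$$
 M(D)\simeq\{(x,y)\in M(A)\oplus(T_pB^\vee\otimes W)\mid fx-qy\in M(B^\vee)\}.
$$
Thus (b) means that $fM(A)\subset M(B^\vee)+q(T_pB^\vee\otimes W)$. By Lemma \ref{lem:dual} for $B^\vee$,
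this means $\beta(M(A)\otimes M(B))\subset qW$. By (\ref{eq:L}) it means $\beta(L)\subset q\Zp$.
Hence $\Sigma_n(A,B)$ and $\pr_n(L)$ have the same annihilator.

Let $A$ be ordinary, and let $\beta\in P^*$ satisfy $\beta(L)\subset q\Zp$. Enlarge $K$ so that $\beta_n$ is
equivariant. By (c), $\beta_n$ gives a homomorphism from the connected group scheme
$\wh B[q]$ to the Cartier dual of $\wh A[q]$, which is \'etale. So $\beta_n$ vanishes on
$\wh A[q]\otimes\wh B[q]$. Hence $T^\circ A\otimes T^\circ B\subset L+p^nP$ for all $n$, and the last assertion follows.
\end{proof}

We pass to semistable reduction by uniformization, as in \cite{Gaz19}. The
following lemma goes back to Tate \cite{Tat76} and Bloch \cite{Blo81}
(see also \cite{Gaz19}, Sect.\ 3).

\begin{lemma}\label{lem:bloch}
Let $G$ be an extension of an abelian variety with good reduction by a split
torus. Then $\Sigma_n(\Gm,G)=H^2(K,\mu_q\otimes G[q])$.
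\end{lemma}
\begin{proof}
By Hilbert's Theorem 90 and the right exactness of $H^2(K,-)$, we may assume that
$G=\Gm$ or that $G$ is an abelian variety. The first case is the surjectivity of the
norm residue map. In the second, suppose that an equivariant map $\psi:G[q]\to\Z/q$
annihilates all symbols. Then $\psi(\delta y)=0$ for all $K'$ and all $y\in G(K')$. So the isogeny
$G/\Ker\psi\to G$ induced by $q$, whose kernel is the constant group $\Im\psi$, is surjective on
$K'$-points. As in Proposition \ref{prop:ext}, it is \'etale on N\'eron models. It is
surjective on $\kappa$-points, hence bijective on them, because isogenous abelian varieties
over $\kappa$ have the same number of points. Therefore $\Im\psi=0$.
\end{proof}

Let $A$ and $B$ have split semistable reduction. Their Raynaud extensions $G$ and $G'$ are
extensions of abelian varieties $A_0$ and $B_0$ with good reduction by split tori $S$ and $S'$.
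We have $T_pG\subset T_pA$. For every $K'$ there are surjections $G(K')\to A(K')$ and
$G(K')\to A_0(K')$, compatible with the Kummer maps (\cite{FC90}, Chap.\ III). We define
$L(A,B)\subset P$ to be the inverse image of $L(A_0,B_0)$ in $T_pG\otimes T_pG'$. For arbitrary $A$ and $B$
we define it after a finite extension of $K$.

\begin{theorem}\label{thm:semi}
Let $A$ and $B$ be abelian varieties over $K$ which acquire split semistable reduction
over an extension of degree prime to $p$. Then $\Sigma_n(A,B)=\pr_n(L(A,B))$ for all $n$.
\end{theorem}
\begin{proof}
Restriction and corestriction preserve the groups $\Sigma_n$. So if $[K':K]$ is prime to $p$,
then $\Sigma_n$ over $K$ is the corestriction of $\Sigma_n$ over $K'$. Thus we may assume that the
reduction is split semistable. The kernel of
$$
 H^2(K,G[q]\otimes G'[q])\longrightarrow H^2(K,A_0[q]\otimes B_0[q])
$$
is generated by the images of $H^2(K,S[q]\otimes G'[q])$ and $H^2(K,G[q]\otimes S'[q])$. It is
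contained in $\Sigma_n(G,G')$ by Lemma \ref{lem:bloch}, and in $\pr_n(L)$ by the definition of $L$.
These two subgroups have the same image by Theorem \ref{thm:good}, so they are equal.
Finally, $\Sigma_n(A,B)$ is the image of $\Sigma_n(G,G')$.
\end{proof}

We now return to elliptic curves. Reduction types refer to a sufficiently large
extension of $K$. For multiplicative $E$ we put $T^\circ E:=T_p\Gm\subset T_pE$.

\begin{theorem}\label{thm:ell}
Let $E$ and $E'$ be elliptic curves over $K$, and $X=E\times E'$. If $p\le3$, assume that they
acquire good or split multiplicative reduction over an extension of degree prime to $p$.
Then $\rho(T(X)/p^n)=\pr_n(L)$ for all $n$, where $L$ is

\sn
$\mathrm{(i)}$ $T^\circ E\otimes T^\circ E'$, if both curves are multiplicative, or if both are good and at
least one is ordinary;

\sn
$\mathrm{(ii)}$ $T^\circ E\otimes T_pE'$, if $E$ is multiplicative and $E'$ is good;

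\sn
$\mathrm{(iii)}$ $\Zp x_1\oplus\Zp x_2\oplus p^a\Zp x_3\oplus p^b\Zp x_4$, with $a$ and $b$ given by $(\ref{eq:ab})$,
if both are supersingular.
\end{theorem}
\begin{proof}
For $p\ge5$ the assumption holds automatically. Indeed, a curve with non-integral
$j$-invariant becomes a Tate curve over an extension of degree at most $2$, and any other curve acquires
good reduction after adjoining a twelfth root of a uniformizer. Now combine
(\ref{eq:symbol}) with Theorems \ref{thm:semi}, \ref{thm:good} and \ref{thm:L}.
\end{proof}

For rational $p^n$-torsion, (i) and (ii) give back Theorem 3.4 of \cite{HH13}.

\begin{proposition}\label{prop:ab}
Let $E$ and $E'$ be supersingular.

\sn
$\mathrm{(i)}$ If neither $d+d'$ nor $d-d'$ is an integer, then $a$ and $b$ are the integers
nearest to $|d-d'|/2$ and $(d+d')/2$.

\sn
$\mathrm{(ii)}$ If $E=E'$ and $2d\notin\Z$, then $a$ is the integer nearest to $d$, and $b=\infty$.

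\sn
$\mathrm{(iii)}$ If $E=E'$ has complex multiplication, then $a=b=\infty$.

\sn
For every $p$, each pair $0\le a\le b\le\infty$ occurs over some $K$.
\end{proposition}
\begin{proof}
Assertion (i) is part of Theorem \ref{thm:L}. If $E=E'$, then $P^*$ has a basis whose values at
$z$ are $1,\omega,\omega^2,0$ up to a unit. If $2d\notin\Z$, the valuations $0,d,2d$ are distinct modulo
$\Z$, so these values are orthogonal. Then (\ref{eq:floor}) gives (ii). In (iii), $U_E$ is an
eigenline of a non-scalar endomorphism of $T_pE$. So $\omega$ is quadratic over $\Qp$, and
$z_3=z_4=0$.

The Hasse invariant has simple zeros, so a lift of it is a parameter on each supersingular
residue disc of a modular curve of level at least $3$ and prime to $p$. Hence $h(E)$ takes every rational
value in $(0,p/(p+1)]$, and $d(E)$ takes every value in $\Q_{\ge0}$. For $b<\infty$, apply (i)
with $d=b-a$ and $d'=a+b+1/2$. For $a<b=\infty$, apply (ii) with $d=a+1/4$. For $a=\infty$, apply
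(iii) with an imaginary quadratic field in which $p$ does not split.
\end{proof}

\begin{proposition}\label{prop:wild}
For $p=2$ and $p=3$ there are elliptic curves $E$ and $E'$ over some $K$, with potentially
good reduction, such that $\rho(T(X)/p)\not\subset\pr_1(L(E,E'))$.
\end{proposition}
\begin{proof}
Take $E$ with good reduction and with an automorphism $\zeta$ of order $p$. Take $K$ so large
that $\zeta$ and $E[p^2]$ are rational. Let $y_0\in E[p]$ be a non-zero point fixed by $\zeta$, and
let $e_p$ be the Weil pairing. By Lemma \ref{lem:bloch}, after enlarging $K$ there is
$x\in E(K)$ with $e_p(\delta x,y_0)\ne0$ in $H^1(K,\mu_p)$. Choose $\chi\in H^1(K,\Z/p)$ with
$e_p(\delta x,y_0)\cup\chi\ne0$. Let $E'$ be the twist of $E$ on whose points $\sigma\in G_K$ acts by
$\zeta^{\chi(\sigma)}\sigma$.

The endomorphism $\phi:=p/(\zeta-1)\in\Z[\zeta]$ satisfies
$\phi\circ(\zeta^j-1)=p(1+\zeta+\cdots+\zeta^{j-1})$. Hence $\phi:E'[p]\to E[p]$ is equivariant. It sends
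the Kummer class of $y_0\in E'(K)$ to $\chi\cdot y_0$. So the pairing $\beta_1(u,u'):=e_p(u,\phi u')$ does
not annihilate the symbol $\delta x\cup\delta y_0$. Over the field cut out by $\chi$, however, $\phi$ is
an isogeny between curves with good reduction, and condition (c) of
Proposition \ref{prop:ext} holds. By Theorem \ref{thm:good}, $\beta_1$ vanishes on $L$.
\end{proof}

We end this section with two examples, in which $K$ is taken so large that the
$p^n$-torsion is rational. First let $p=5$ and let $E=E'$ be $y^2=x^3+5^{1/3}x+1$, the curve of
\cite{Hir26}, Example 4.3. Then $h(E)=1/3$ and $d=3/4$. The image of $\rho$ is
$(\Z/5^n)^2\oplus\Z/5^{n-1}$ for every $n$.

Next let $p$ be odd, and let $u>0$ be a quadratic non-residue modulo $p$. Let $E$ and $E'$
have complex multiplication by the maximal orders of $\Q(\sqrt{-p})$ and $\Q(\sqrt{-pu})$.
Their Tate modules are free of rank one over $\Zp[\sqrt{-p}]$ and $\Zp[\sqrt{-pu}]$, so we can
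take $\omega=\sqrt{-p}$ and $\omega'=\sqrt{-pu}$. Thus $d=d'=1/2$, $h(E)=h(E')=1/2$ and $r=0$. The numbers
$1,\omega,\omega',\omega\omega'$ are orthogonal, because $\sqrt u$ has residue class outside $\mathbb{F}_p$.
Hence $(a,b)=(0,1)$, and the image for $E\times E'$ is $(\Z/p^n)^3\oplus\Z/p^{n-1}$. For $E\times E$,
where the Hasse invariants have the same valuations, it is $(\Z/p^n)^2$.

\appendix
\section{Abelian varieties of higher dimension}
The ranks $1$ and $2$ found for elliptic curves are instances of general bounds.
These apply in particular to Jacobians, and so to the Albanese kernel of a product of
two curves with good reduction and rational points.

\begin{theorem}\label{thm:bound}
Let $A$ and $B$ be principally polarized abelian varieties over $K$ with good reduction and
rational $p^n$-torsion. Let $g,g'$ be their dimensions, and $f,f'$ the $p$-ranks of their
reductions. Then there are embeddings
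$$
 (\Z/p^n)^{2gg'-ff'}\hookrightarrow\Sigma_n(A,B)\hookrightarrow(\Z/p^n)^{(2g-f)(2g'-f')}.
$$
For all $p,n,g,g',f,f'$, each of the two bounds is attained over some $K$.
\end{theorem}
\begin{proof}
The upper bound holds because $L\subset T^\circ A\otimes T^\circ B$. The group $\Sigma_n\subset P/p^n$ maps onto
$\Sigma_1\subset P/p$. So for the lower bound it suffices, by Proposition \ref{prop:ext}, to prove
\begin{equation}\label{eq:hom}
 \dim\Hom_{\OK}(\cA[p],\cB^\vee[p])\le2gg'+ff'.
\end{equation}
Write $\cA[p]$ and $\cB^\vee[p]$ as products of indecomposable finite flat group schemes. Let
$G$ and $H$ be factors of the first and of the second, of orders $p^s$ and $p^t$. The finite ring
$\End G$ has no non-trivial idempotent, so it is local. We claim that
\begin{equation}\label{eq:GH}
 \dim\Hom(G,H)+\dim\Hom(H,G)\le st,
\end{equation}
unless $G\simeq H$ has order $p$, in which case the left side is $st+1$.

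If $G\not\simeq H$, every composite $G\to H\to G$ is non-invertible. It is therefore nilpotent
and has trace zero on $G(K)$. So the two spaces in (\ref{eq:GH}) are orthogonal under the
perfect trace pairing between $\Hom(G(K),H(K))$ and $\Hom(H(K),G(K))$. This gives the claim.
If $G\simeq H$, let $J$ be the radical of $\End G$, and let $p^c$ be the order of its residue field.
The non-zero graded pieces of the filtration $J^iG(K)$ have dimensions $n_i\ge c$, and $J$
shifts this filtration. Hence
$$
 2\dim\End G\le2c+s^2-\sum n_i^2\le s^2+c(2-s),
$$
which is at most $s^2$ if $s\ge2$.

On the special fibre of $\cA[p]$, the kernel of Frobenius is the image of Verschiebung. This
property passes to direct factors and fails for $\alpha_p$. So a factor of order $p$ is \'etale or
multiplicative, and there are at most $f$ of each kind. Thus at most $2ff'$ pairs $(G,H)$ are
exceptional, and summing (\ref{eq:GH}) gives
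$$
 \dim\Hom(\cA[p],\cB^\vee[p])+\dim\Hom(\cB^\vee[p],\cA[p])\le4gg'+2ff'.
$$
The two terms on the left are equal, by Cartier duality and the polarizations. This proves
(\ref{eq:hom}).

Finally, take $A=E_0^f\times E^{g-f}$ and $B=E_0^{f'}\times(E')^{g'-f'}$, with $E_0$ ordinary and $E,E'$
supersingular. By Theorem \ref{thm:ell} and Proposition \ref{prop:ab}, the choices
$(a,b)=(\infty,\infty)$ and $(a,b)=(0,0)$ give the lower and the upper bound.
\end{proof}

\end{document}
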